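\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\im}{\mathbf{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathtt{h}}
\newcommand{\II}{\mathbf{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Homogeneous 3-folds in real hyperquadrics]{Homogeneous 3-folds CR-embedded in real hyperquadrics of every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each homogeneous, Levi-nondegenerate CR 3-fold $M$ and each signature $(p,q)$, we decide whether $M$ has a smooth, transversal, local CR embedding in the real hyperquadric with symmetry group $SU(p,q)$. Equivariance is not assumed, but an equivariant embedding turns out to exist whenever any embedding does. In dimension five we list all embeddings of the curved models. For $SU(2,2)$ this classifies the twisting, shear-free null congruences of Minkowski spacetime whose CR structure is homogeneous and curved. Four of them have infinitesimal CR symmetries that do not come from conformal symmetries.
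\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The light rays of Minkowski spacetime form an open subset of a 5-dimensional real hyperquadric. By the Kerr Theorem, a congruence of light rays is shear-free precisely when it is a 3-dimensional CR submanifold (\cite{Pen67}, \cite{NT02}), and the congruence twists when this CR structure is Levi-nondegenerate. Porter (\cite{Por18}) used moving frames to investigate which CR 3-folds arise in this way, and which lie in the CR 5-sphere. His Theorem 1.2 treats the homogeneous 3-folds that are \emph{curved}, i.e., not locally equivalent to the 3-sphere, under the hypothesis that all of their symmetries extend to the hyperquadric. Without that hypothesis, his Theorem 5.1 reduces the question to a system of differential equations, which is left unsolved. Here we remove both the hypothesis and the restriction on the dimension of the hyperquadric.

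Let $\h$ be a Hermitian form on $\C^{p+q}$ of signature $(p,q)$, $p\geq q\geq1$, and let $\Q^{p,q}\subset\CP^{p+q-1}$ be its projectivized null cone. Thus $\Q^{p,1}$ is a sphere, and $\Q^{2,2}$ is the hyperquadric of the Kerr Theorem.

\begin{defn}\label{embeddef}
A Levi-nondegenerate CR 3-fold $M$ is \emph{embeddable} in $\Q^{p,q}$ if some nonempty open subset of $M$ has a smooth CR map $f$ to $\Q^{p,q}$ that is transversal to the contact distribution. It is \emph{equivariantly embeddable} if $f$ can be chosen so that every infinitesimal CR symmetry of $M$ is $f$-related to an element of $\mathfrak{su}(p,q)$.
\end{defn}

Transversality excludes trivial embeddings into complex linear subspaces of $\Q^{p,q}$. It is no restriction for spheres or for $\Q^{2,2}$; see \S\ref{basicsec}.

By E. Cartan's classification (\cite{Car32}; see \cite{Isa06} for the list), every curved, homogeneous, Levi-nondegenerate 3-fold is locally equivalent to one of the following \emph{models}. First there are tubes in $\C^2$, with coordinates $z_j=u_j+\im v_j$:
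\begin{align*}
T_s&:\ v_2=v_1^s,\quad v_1>0, && s\in(-\infty,-1]\cup(1,2)\cup(2,\infty);\\
T_{\log}&:\ v_2=v_1\log v_1,\quad v_1>0;\\
S_\beta&:\ v_1+\im v_2\in\{\e^{(\beta+\im)t}:t\in\mathbb{R}\}, && \beta\geq0.
\end{align*}
Then there are orbits of $SO(3)$ and $SO(2,1)$ in an affine quadric of $\C^3$:
\begin{equation*}
M^\epsilon_\alpha:\quad z_1^2+z_2^2+\epsilon z_3^2=1,\qquad |z_1|^2+|z_2|^2+\epsilon|z_3|^2=\alpha,
\end{equation*}
where either $\epsilon=+1$ and $\alpha>1$, or $\epsilon=-1$ and $\alpha>-1$, $\alpha\neq0,1$.

\begin{thm}\label{sigthm}
A model $M$ is embeddable in $\Q^{p,q}$ if and only if it is equivariantly embeddable in $\Q^{p,q}$. This happens exactly in the following cases:
\begin{enumerate}
\item $p\geq3$, and $M$ is $M^+_\alpha$, or $M^-_\alpha$ with $\alpha<0$, or $S_0$.
\item $q\geq2$, and $M=M^-_\alpha$ with $\alpha>0$ or $\alpha=-\tfrac13$.
\item $M=T_s$ with $s=\pm m/n$ for coprime positive integers $m,n$, and
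\[
p\geq\lceil N/2\rceil,\quad q\geq\lfloor N/2\rfloor,\qquad\text{where}\quad
N=\begin{cases}m+n,&s>0,\\(m+1)(n+1),&s<0.\end{cases}
\]
\end{enumerate}
In particular, $T_s$ for irrational $s$, $T_{\log}$, and $S_\beta$ for $\beta>0$ are not embeddable in any hyperquadric, and a model that is embeddable in some sphere is embeddable in the 5-sphere.
\end{thm}

Webster (\cite{Web78}) showed that every algebraic Levi-nondegenerate hypersurface is embeddable in some hyperquadric, and Zaitsev (\cite{Zai08}) gave explicit real-analytic hypersurfaces that are embeddable in none. Kossovskiy and Xiao (\cite{KX18}) bounded the dimension of the target from below for generic algebraic hypersurfaces, and posed the problem of characterizing embeddability. Theorem \ref{sigthm} solves that problem for homogeneous 3-folds, with the exact dimension and signature.

In dimension five we determine the embeddings themselves. A real polynomial $K$ that vanishes on $M$ can be written as $\h(F,F)$, where the components of $F$ are independent holomorphic polynomials. It then defines a map $f_K=[F]$ from $M$ to a hyperquadric. Let $\rho$ denote the defining polynomial of the model, namely
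\[
|z_1|^2+|z_2|^2+\epsilon|z_3|^2-\alpha,\qquad v_1^2+v_2^2-1,\qquad v_2^n-v_1^m,\qquad v_1^mv_2^n-1
\]
for $M^\epsilon_\alpha$, $S_0$, $T_{m/n}$, $T_{-m/n}$, respectively. We call these the \emph{algebraic models}.

\begin{thm}\label{fivethm}
Let $f$ be a smooth CR embedding of a connected open subset of a model $M$ in a 5-dimensional hyperquadric $\Q$. Up to CR symmetries of $M$ and $\Q$, $f=f_K$ for exactly one of the following:
\begin{enumerate}
\item $\Q=\Q^{2,2}$, $M=M^-_\alpha$ with $\alpha>0$, and $K=\rho$.
\item $\Q=\Q^{2,2}$, $M=M^-_{-1/3}$, and $K$ is \eqref{cubicK}. The image lies on the tangent surface of a twisted cubic.
\item $\Q=\Q^{2,2}$, $M=T_{-1}$, and $K$ is $\rho$, $u_1\rho$, or $(u_1u_2+1)\rho$.
\item $\Q=\Q^{2,2}$, $M=T_3$, and $K$ is $\rho$, $u_1\rho$, or $(u_2+u_1^3)\rho$.
\item $\Q=\Q^{3,1}$, $M$ is $M^+_\alpha$ or is $M^-_\alpha$ with $\alpha<0$, and $K=\rho$.
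\item $\Q=\Q^{3,1}$, $M=S_0$, and $K$ is $\rho$ or $(u_1^2+u_2^2+1)\rho$.
\end{enumerate}
Each of these maps is an embedding near a generic point of $M$. Case (2) and the maps $f_\rho$ are equivariant. The infinitesimal symmetries of $M$ that extend to $\Q$ form a 2-dimensional algebra when $K=u_1\rho$, and a 1-dimensional algebra for the remaining three maps.
\end{thm}

Cases (1)--(4) list, up to local conformal equivalence, the twisting shear-free congruences of Minkowski spacetime with a curved, homogeneous CR structure. Maps of the flat model into $\Q^{3,1}$ and $\Q^{2,2}$ were classified by Faran (\cite{Far82}) and Lebl (\cite{Leb11}), respectively; see also Reiter (\cite{Rei16}). With their work, Theorem \ref{fivethm} accounts for every homogeneous, Levi-nondegenerate 3-fold in a 5-dimensional hyperquadric. For $p+q>4$ we decide existence only and do not list the embeddings.

\begin{rem}
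The equivariant maps in Theorem \ref{fivethm} are due to Porter, in the form of structure equations (\cite[\S5.2]{Por18}). Our list reads differently from his Theorem 1.2 for two reasons. The type VI model found at the end of his \S5.2, which is $T_3$, is missing from that statement. Also, in his families (IX, L) and (VIII, K) the symmetry algebra depends on the sign of $B^2-C^2$, in his notation. This is where $S_0$, $T_{-1}$, and $M^-_\alpha$ with $\alpha<0$ occur.
\end{rem}

Instead of prolonging the structure equations of an embedding, we make the problem global. In \S\ref{extsec} an embedding is enlarged to a null subbundle, which is continued over the complexified symmetry group and shown to be rational. The ingredients are the reflection principle of Lewy and Pinchuk (\cite{Lew77}, \cite{Pin75}), a linear version of the iterated reflections of Forstneri\v{c} and Zaitsev (\cite{For89}, \cite{Zai99}), continuation along Segre varieties (\cite{Web77}, \cite{Sha00}), and a theorem of Palais. In \S\ref{sigsec} we bound the signature by degenerating the resulting polynomial under the symmetry group. In \S\ref{fivesec} we follow Faran in regarding an embedding as a map that sends Segre curves to plane curves. Tangent plane sections bound its degree by four, and linear algebra finishes the classification.

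\section{CR Structures}

\subsection{Basic Definitions, Real Polynomials}\label{basicsec}

Smooth means $C^\infty$, and $\h$ is linear in its first argument. Let $L$ be a nonvanishing, real-analytic vector field of type $(1,0)$ on an open subset of $M$, so that CR functions are those annihilated by $\overline L$. By Lewy's extension theorem (see \cite{BER99}), a smooth CR function extends holomorphically to the pseudoconvex side of $M$, smoothly up to the boundary. On a connected domain it is therefore determined by its restriction to any open subset, and we shrink domains freely.

Locally a CR map to $\Q^{p,q}$ is $f=[F]$, where $F$ is a vector of CR functions with $\h(F,F)=0$. It is transversal where $\h(\dd F,F)\neq0$. There it pulls a contact form back to a contact form, so it is an immersion. In particular, no curved 3-fold is embeddable when $p+q\leq3$. Conversely, a CR immersion in a sphere is transversal because the Levi form is definite. A CR immersion in $\Q^{2,2}$ is transversal on a dense open set, because a contact distribution of rank four has no 3-dimensional integral manifolds.

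The \emph{rank} of a polynomial $K(x,y)$ is the least number of terms in an expression $K=\sum f_i(x)g_i(y)$. It equals the dimension of the space $V_K$ spanned by the polynomials $K(\cdot,y)$. We identify a real polynomial $K(z,\overline z)$ with its polarization $K(x,y)$ and, as in \cite{Leb11}, with a nondegenerate Hermitian form on $V_K^*$. If this form has signature $(p,q)$, then $K=\h(F,F)$ for a basis $F$ of $V_K$ that is unique up to $U(p,q)$, and $f_K=[F]$. We call $\min(p,q)$ the \emph{index} of $K$.

For an arbitrary polynomial map $F$ to $\C^{p+q}$, the polynomial $\h(F,F)$ has rank at most $p+q$ and index at most $q$. Rank and index are unchanged by complex affine changes of coordinates and by nonzero real factors. They cannot increase in a limit of polynomials of bounded degree.

If $K=\mu\rho$, then $\h(\dd F,F)=\mu\,\partial\rho$ on $M$, so $f_K$ is transversal where $\mu\neq0$. By the uniqueness of $F$, a one-parameter group of symmetries of $M$ extends to the target of $f_K$ exactly when it multiplies $K$ by squared moduli of holomorphic functions.

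\begin{lem}\label{ranklem}
Let $K=\sum_{i=1}^kf_i(x)g_i(y)$, and let $R,R'\subset\C^k$ be the spaces of linear relations among the $f_i$ and among the $g_i$. If the dot product has rank $\ell$ on $R\times R'$, then $K$ has rank $k-\dim R-\dim R'+\ell$.
\end{lem}

\begin{proof}
The vectors $(f_i(x))$ span $R^\bot$ and the vectors $(g_i(y))$ span $R'^\bot$. So the rank of $K$ is that of the dot product on $R^\bot\times R'^\bot$, which is $\dim R^\bot-\dim(R^\bot\cap R')$. Finally, $\dim(R^\bot\cap R')=\dim R'-\ell$.
\end{proof}

\subsection{Complexified Models}\label{complexsec}

Let $X^\circ$ be the complex surface containing the model $M$, either $\C^2$ or an affine quadric. Both are simply connected. Let $Y^\circ$ be a second copy of $X^\circ$, and include $M$ in $X^\circ\times Y^\circ$ by $z\mapsto(z,\overline z)$.

The symmetry algebra $\mathfrak g$ of a curved model is 3-dimensional (\cite{Car32}; see also \cite{BJ19}). It is $\mathfrak{so}(3)$ or $\mathfrak{so}(2,1)$ for $M^\epsilon_\alpha$. For a tube it is spanned by the real translations and one real linear vector field. The simply connected complex Lie group $\G$ with Lie algebra $\C\mathfrak g$ acts transitively on $X^\circ$ and on $Y^\circ$, necessarily with connected stabilizers.

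Fix $z\in M$. The diagonal $\G$-orbit $\M^\circ$ of $(z,\overline z)$ is a complexification of $M$ near $z$. Let $\xi,\eta\in\C\mathfrak g$ generate the stabilizers of $z\in X^\circ$ and $\overline z\in Y^\circ$. As left-invariant vector fields on $\G$, they are the complexifications of $\overline L$ and $L$ for a suitable choice of $L$. By Levi-nondegeneracy they generate $\C\mathfrak g$.

For a tube, $\M^\circ=\{(x-y)/2\im\in\Gamma\}$, where the complex curve $\Gamma$ is parameterized by
\begin{equation}\label{Gamma}
t\mapsto(\e^t,\e^{st})\qquad\text{or}\qquad t\mapsto(\e^t,t\e^t),\qquad t\in\C.
\end{equation}
The second curve belongs to $T_{\log}$. The first belongs to $T_s$, and also to $S_\beta$ if we use the coordinates $v_1\pm\im v_2$ and put $s=(\beta-\im)/(\beta+\im)$.

For an algebraic model, $\M^\circ$ is open in the hypersurface $\rho(x,y)=0$ of $X^\circ\times Y^\circ$, and this hypersurface is irreducible. For tubes that is clear. For $M^\epsilon_\alpha$ it holds because $\alpha\neq\pm1$ makes every plane section $\rho(\cdot,y)=0$ a smooth conic.

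\section{Extending Embeddings}\label{extsec}

Throughout this section, $f=[F]$ is a smooth, transversal CR map from an open subset of a model $M$ to $\Q^{p,q}$.

\subsection{Null Subbundles}

Call a smooth subbundle $E$ of the trivial bundle $\C^{p+q}$ a \emph{CR subbundle} if $\overline L$ preserves its sections. Equivalently, its coordinates in an affine chart of the Grassmannian are CR functions. After shrinking the domain, $E+LE+L^2E+\cdots$ is a subbundle; let $E^\#$ be its $\h$-orthogonal complement. The identity
\[
L\h(e,e')=\h(Le,e')+\h(e,\overline Le')
\]
shows that $E^\#$ is a CR subbundle and that it contains every CR subbundle orthogonal to $E$. Hence $\#$ reverses inclusions, $E\subset E^{\#\#}$, and $E^{\#\#\#}=E^\#$.

Take $E=\langle F\rangle$, so that $E\subset E^\#$, and put $A=E^\#$, $B=A^\#$. Then
\[
\langle F\rangle\subset B\subset A,\qquad A=B^\#,\qquad B=A^\#.
\]
In particular $B$ is totally null. Let $b$ be the tuple of affine Grassmann coordinates of $B$, and let $a$ be the complex conjugate of the tuple for $A$. After shrinking again, Cramer's rule gives an integer $k$ and rational functions $\Phi,\Psi$, with nonvanishing denominators, such that
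\begin{equation}\label{reflect}
\begin{aligned}
\overline Lb&=0,&\qquad a&=\Phi(b,Lb,\dots,L^kb),\\
La&=0,&\qquad b&=\Psi(a,\overline La,\dots,\overline L^ka).
\end{aligned}
\end{equation}
Such formulas are available for every choice of $L$.

\begin{lem}\label{analyticlem}
The functions $a$ and $b$ are real-analytic.
\end{lem}

\begin{proof}
This is the Lewy--Pinchuk reflection. Extend $b$ and $\overline a$ to the pseudoconvex side, and let $g$ consist of the holomorphic derivatives of $\overline a$ up to order $k$. By \eqref{reflect}, $b=\Psi_1(z,\overline z,\overline{g(z)})$ on $M$ for a holomorphic function $\Psi_1$.

In local coordinates, take a family of parallel complex lines transverse to $M$. Let $z\mapsto z^*$ be the Schwarz reflection of each line in its intersection with $M$. Then $\Psi_1(z,\overline{z^*},\overline{g(z^*)})$ continues $b$ to the other side of $M$, continuously and holomorphically along each line. The resulting function is holomorphic on one side of $M$, so it is holomorphic across $M$ by Hartogs' lemma. The same argument applies to $\overline a$.
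\end{proof}

\subsection{Analytic Continuation}

We use the following theorem of Palais (\cite[Ch.~IV]{Pal57}). If a finite-dimensional Lie algebra of vector fields on a Hausdorff manifold is generated by complete vector fields, then it integrates to an action of the corresponding simply connected Lie group.

\begin{lem}\label{merolem}
The functions $b$ extend meromorphically to all of $X^\circ$.
\end{lem}

\begin{proof}
By Lemma \ref{analyticlem}, $(a,b)$ is a holomorphic germ at the identity of $\G$, and it satisfies \eqref{reflect} with $\xi,\eta$ in place of $\overline L,L$. Let $\Omega$ be the connected component of this germ in the \'etal\'e space of tuples of meromorphic germs on $\G$. Then $\Omega$ is a Hausdorff manifold and $\Omega\to\G$ is a local biholomorphism, so left-invariant vector fields lift to $\Omega$. By the identity theorem, every germ in $\Omega$ satisfies \eqref{reflect}, with denominators that are not identically zero.

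The lift of $\xi$ is complete in complex time. Indeed, let $(a,b)\in\Omega$ lie over $g\in\G$. Since $\xi b=0$, the right translates of $b$ continue it along the whole curve $g\exp(t\xi)$, $t\in\C$. The formula $a=\Phi(b,\eta b,\dots)$ then continues $a$ along the same curve. Likewise, the lift of $\eta$ is complete.

Since $\xi$ and $\eta$ generate $\C\mathfrak g$, Palais' theorem gives a right action of $\G$ on $\Omega$ that covers right multiplication. The orbit map of the original germ is a global section of $\Omega\to\G$, so $b$ is meromorphic on $\G$. It is annihilated by $\xi$, and the stabilizer generated by $\xi$ is connected, so $b$ descends to $X^\circ$.
\end{proof}

\subsection{Rationality}

\begin{prop}\label{ratprop}
The model $M$ is algebraic. If $M$ is a tube, some nonzero real polynomial multiple of $\rho$ has rank at most $p+q$ and index at most $q$. If $q=1$ or $p=q=2$, then $f$ is the restriction of a rational map on $X^\circ$.
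\end{prop}

\begin{proof}
Let $M$ be a tube. Meromorphic functions on $\C^2$ are quotients of entire functions, so $B$ is spanned at generic points by entire sections $F_1,\dots,F_r$. As $B$ is null, the entire functions
\[
K_{ij}(x,y)=\h(F_i(x),F_j(\overline y))
\]
vanish on an open subset of $M$, hence on $\M^\circ$. They are not all zero. Otherwise $\h(F(z),F(z'))=0$ for all $z,z'$, contrary to transversality. Fixing a generic $y$, we obtain a nonzero entire function that vanishes on the curve $\Gamma$ of \eqref{Gamma}.

If $s\notin\mathbb Q$, the distinct numbers $\e^{2\pi\im js}$, $j\in\mathbb Z$, have a finite accumulation point. So for each $c\neq0$, the points of $\Gamma$ with first coordinate $c$ accumulate in $\C^2$. For $T_{\log}$ and generic $c$, the equation $t\e^t=c$ has solutions $t_j\to\infty$, and the points $(c/t_j,c)\in\Gamma$ accumulate at $(0,c)$. In both cases an entire function that vanishes on $\Gamma$ is zero. Thus $M$ is an algebraic model.

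Now let $M$ be any algebraic model, and choose $L$ with rational coefficients. By \eqref{reflect}, for generic $(x,y)\in\M^\circ$ the value $b(x)$ is a rational function of $x$, $y$, and a finite jet of $a$ at $y$. Differentiate the formula for $a$ along rational vector fields tangent to $\M^\circ$. This shows that for generic $(x',y)\in\M^\circ$, that jet of $a$ is a rational function of $x'$, $y$, and a finite jet of $b$ at $x'$.

Fix a generic $x'$. Then $b(x)$ is a rational function of $(x,y)$ on an open piece of the algebraic surface $\rho(x',y)=\rho(x,y)=0$. This piece projects to $X^\circ$ with generic rank two, because Levi-nondegeneracy makes the tangent at $x'$ of the curve $\rho(\cdot,y)=0$ vary with $y$. So $b$ is algebraic. It is also single-valued and meromorphic on $X^\circ$, hence rational.

For a tube we may therefore take the $F_i$ to be polynomial. Since the $K_{ij}$ are not all zero, some constant linear combination $F'$ of the $F_i$ has $\h(F',F')\neq0$. This is the required multiple of $\rho$.

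If $q=1$, the null bundle $B$ has rank one. If $p=q=2$ and $B$ had rank two, then $B\subset A\subset B^\bot=B$, so $LB\subset A^\bot=B$. Being preserved by $L$ and $\overline L$, the bundle $B$ would be constant, contrary to transversality. In both cases $B=\langle F\rangle$, so $f$ is rational.
\end{proof}

\section{Classification: Admissible Signatures}\label{sigsec}

For every algebraic model, the flows of $\mathfrak g$ multiply $\rho$ by positive constants, so $f_\rho$ is an equivariant embedding. This is Webster's embedding (\cite{Web78}). The linear inclusions $\Q^{p,q}\subset\Q^{p',q'}$, for $p\leq p'$ and $q\leq q'$, preserve transversality and equivariance.

\subsection{The Tubes $T_s$}

The next proposition, together with Proposition \ref{ratprop}, proves Theorem \ref{sigthm} for all tubes other than $S_0$.

\begin{prop}\label{tubeprop}
Let $s=\pm m/n$ and $N$ be as in Theorem \ref{sigthm}. Every nonzero real polynomial multiple $K$ of $\rho$ has rank at least $N$ and index at least $\lfloor N/2\rfloor$. Both bounds are attained by $K=\rho$.
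\end{prop}

\begin{proof}
If $K$ has degree $j$ in $u_1$, its leading coefficient in $u_1$ is the limit of $t^{-j}K(z_1+t,z_2)$ as $t\to+\infty$. This coefficient is again a nonzero multiple of $\rho$, and passing to it does not increase the rank or the index. After doing the same with $u_2$, we may assume that $K=K(v_1,v_2)$.

Suppose $s<0$. By rescaling $z_1$ and then $z_2$ and taking limits, we replace $K$ by its lexicographically leading monomial $v_1^jv_2^k$. Here $j\geq m$ and $k\geq n$, because $\rho$ divides $K$. The Hermitian matrix of $v_1^j$ is antidiagonal and nonsingular of size $j+1$, so its numbers of positive and negative eigenvalues differ by at most one. Ranks and these differences multiply under tensor products. Hence $v_1^jv_2^k$ has rank $(j+1)(k+1)\geq N$, and its index is the integer part of half its rank. On the other hand, $V_\rho$ lies in the span of the $N$ monomials that divide $z_1^mz_2^n$.

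Suppose $s>0$, and give $z_1,z_2$ the weights $n,m$. A weighted dilation replaces $K$ by its part of top weight $W$. This is still a multiple of $\rho$, so $W\geq mn$. The space $V_K$ is spanned by the translates of the holomorphic polynomial $R(z)=K(z_1/2\im,z_2/2\im)$, or equivalently by its partial derivatives of all orders. The $m+n$ derivatives
\begin{equation}\label{derivs}
\partial_1^jR\quad(0\leq j\leq m),\qquad\partial_2^kR\quad(0<k<n)
\end{equation}
are nonzero. Their weights $W-jn$ and $W-km$ are distinct because $m$ and $n$ are coprime. So the rank is at least $N$.

The Hermitian form $K$ on $V_K^*$ pairs only weights whose sum is $W$. The part of weight greater than $W/2$ is therefore totally null, and its dimension is a lower bound for the index. The derivatives \eqref{derivs} with $j<m/2$ or $k<n/2$ have weight greater than $W/2$. As $m$ and $n$ are not both even, their number is $\lceil m/2\rceil+\lceil n/2\rceil-1=\lfloor N/2\rfloor$. Finally, when $K=\rho$ the derivatives \eqref{derivs} span $V_K$.
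\end{proof}

\subsection{The Remaining Models}

The polynomial $\rho$ has signature $(3,1)$ for $M^+_\alpha$ and for $M^-_\alpha$ with $\alpha<0$. The same holds for $S_0$, where
\[
2\rho=|z_1|^2+|z_2|^2-\Re(z_1^2+z_2^2+2).
\]
For $M^-_\alpha$ with $\alpha>0$ the signature is $(2,2)$. To exclude spheres in that case, we use the fact that the Segre variety of a point of a sphere meets the sphere only at that point. Compare \cite{HLX15} and \cite{HX16} for obstructions of this kind.

\begin{prop}\label{sphereprop}
For $\alpha>0$, the model $M^-_\alpha$ is not embeddable in any $\Q^{p,1}$.
\end{prop}

\begin{proof}
An embedding $f=[F]$ would be rational by Proposition \ref{ratprop}. Since the hypersurface $\rho=0$ is irreducible, $\h(F(z'),F(z))=0$ whenever $\rho(z',\overline z)=0$ and $f$ is regular at $z$ and $z'$.

Regard $X^\circ$ as an open subset of a quadric in $\CP^3$, and $\rho$ as a Hermitian form of signature $(2,2)$ on $\C^4$. Choose $z\in M$ where $f$ is regular and transversal. The plane $z^\bot$ cuts the quadric in a smooth conic $C$ through $z$, and it contains infinitely many totally null lines through $z$. All but at most one of these lines meet $C$ in a second point $z'$. So for infinitely many $z'\in C$, the vectors $F(z)$ and $F(z')$ are null and orthogonal. In signature $(p,1)$ this forces $f(z')=f(z)$. Thus $f$ is constant on $C$. But $C$ is tangent to $L$ at $z$, where $f$ is an immersion.
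\end{proof}

Every pair with $p\geq q\geq1$ and $p+q\geq4$ is $(2,2)$, or is $(p,1)$ with $p\geq3$, or satisfies both $p\geq3$ and $q\geq2$. So only one question remains in the proof of Theorem \ref{sigthm}: which of the models in its case (1) are embeddable in $\Q^{2,2}$? By Theorem \ref{fivethm}, which we prove next, only $M^-_{-1/3}$ is, and its embedding is equivariant.

\section{Classification: 5-dimensional Case}\label{fivesec}

Let $f$ be as in Theorem \ref{fivethm}. By Propositions \ref{ratprop} and \ref{tubeprop}, $f$ is rational and $M$ is one of $M^\epsilon_\alpha$, $S_0$, $T_{-1}$, $T_3$.

\subsection{Conics on Quadric Surfaces}

For $M^\epsilon_\alpha$, define coordinates $x_1,x_2$ by
\begin{equation}\label{xcoords}
(z_1,z_2,\sqrt{-\epsilon}\,z_3)=\frac{(x_1+x_2,\ 1-x_1x_2,\ 1+x_1x_2)}{x_1-x_2}.
\end{equation}
For $T_{-1}$ and $T_3$ put $x_j=z_j/2\im$, and for $S_0$ put $x_{1,2}=(z_1\pm\im z_2)/2\im$. Define $y_1,y_2$ by the same formulas with $\overline z$ in place of $z$. After clearing denominators and dropping a constant factor, $\rho$ becomes
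\begin{align*}
\rho&=(x_1-y_1)(x_2-y_2)-\lambda(x_1-x_2)(y_1-y_2)&&\text{for }M^\epsilon_\alpha,\tag{I}\\
\rho&=(x_1-y_1)(x_2-y_2)-1&&\text{for }S_0,\ T_{-1},\tag{II}\\
\rho&=(x_2-x_1^3)-(y_2-y_1^3)+3x_1^2y_1-3x_1y_1^2&&\text{for }T_3,\tag{III}
\end{align*}
where $\lambda=\tfrac12(1-\alpha)$. Note that (I) and (II) are unchanged when the indices 1 and 2 are interchanged in both $x$ and $y$.

In each case $\rho=\sum_{i=1}^4X_i(x)Y_i(y)$ has rank four. The $X_i$ embed $X^\circ$ as a Zariski open subset of a quadric $X\subset\CP^3$, and the $Y_i$ embed $Y^\circ$ in a quadric $Y$ of the dual projective space. In cases (I) and (II), $X=\CP^1\times\CP^1$, with $X^\circ=\{x_1\neq x_2\}$ and $X^\circ=\C^2$, respectively. In case (III), $X$ is the cone $\mathbb P(1,1,2)$, parameterized by $[1:x_1:x_1^2:x_2-x_1^3]$, with rulings $x_1=\mathrm{const}$. Put
\[
\M=\{\rho=0\}\subset X\times Y,\qquad C_y=\{x:(x,y)\in\M\},\qquad C_x=\{y:(x,y)\in\M\}.
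\]
We need three facts.
\begin{enumerate}
\item[(F1)] $C_y$ is a smooth conic if $y\in Y^\circ$, and a union of rulings otherwise.
\item[(F2)] A ruling that meets $X^\circ$ has exactly one point outside $X^\circ$.
\item[(F3)] If $y\in Y^\circ$ and $x$ is a generic point of $C_y$, then the map $C_x\to\mathbb P(T_xX)$, $y'\mapsto T_xC_{y'}$, has nonzero derivative at $y$.
\end{enumerate}
The first two are read off from (I)--(III). The third expresses Levi-nondegeneracy when $(x,y)\in M$, and it follows in general because $\G$ is transitive on $Y^\circ$.

Write $f=[F]$, where the components of $F$ are coprime polynomials, bihomogeneous on $\CP^1\times\CP^1$ or weighted homogeneous on $\mathbb P(1,1,2)$. We continue to display them in affine coordinates. Let $d$ be their total degree, which is the degree in $\CP^3$ of the pullback of a plane under $f$. Let $G$ be the covector of polynomials on $Y$ obtained by polarizing $\h(\cdot,F)$. Then
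\[
K(x,y)=\langle F(x),G(y)\rangle=\mu(x,y)\rho(x,y),
\]
where $\mu$ has degree $d-2$ in each of $x$ and $y$. On $\M$ we have
\begin{equation}\label{tangency}
\langle F,G\rangle=0,\qquad\langle\dd F,G\rangle=\mu\,\dd_x\rho.
\end{equation}

By transversality, $\rho$ does not divide $\mu$, and $f$ is generically an immersion of $X$. Since $M$ is curved, $K$ has rank exactly four. Hence $f(X)$ is not planar, and $\mu$ has no nonconstant factor that depends on $x$ alone or on $y$ alone. Complex conjugation exchanges $(X,F)$ with $(Y,G)$, and we refer to this as \emph{symmetry}. If $d=2$, then $\mu$ is constant and $f=f_\rho$.

\subsection{The Degree Bound}

Recall the projective second fundamental form of the surface $f(X)$,
\[
\II=\sum_{i,j}\det(F,F_{x_1},F_{x_2},F_{x_ix_j})\,\dd x_i\,\dd x_j.
\]
Let $\Pi_x$ be the tangent plane at $f(x)$ for generic $x$. As $f(X)$ is not planar, $\II\neq0$, and the curve $f^*\Pi_x$ has multiplicity exactly two at $x$. The rank of $\II$ is that of the Gauss map $x\mapsto\Pi_x$. If the rank is two, $f^*\Pi_x$ has an ordinary node at $x$. If it is one, $f(X)$ is developable, and near $x$ the curve $f^*\Pi_x$ is twice a smooth curve that $f$ maps into a line. See \cite{IL16} for these classical facts.

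\begin{prop}\label{degprop}
We have $d\leq4$. If $d=4$, then $\mu$ is a constant multiple of $\rho(\Theta x,y)$, where $\Theta\neq\pm1$ is a linear involution of $\C^4$ that preserves $X$ and whose transpose preserves $Y$.
\end{prop}

\begin{proof}
Assume $d\geq4$, and fix a generic $x\in X$. The smooth conic $C_x$ avoids the finitely many zeros of $G$ and the vertex of $Y$, if there is one. The polynomial $\mu(x,\cdot)$ has $d-2$ zeros on $C_x$, counted with multiplicity. For each such zero $y$, equation \eqref{tangency} says that $G(y)$ is the plane $\Pi_x$. Therefore
\begin{equation}\label{section}
f^*\Pi_x=\{K(\cdot,y)=0\}\supset C_y.
\end{equation}
Moreover, $(x,y)$ is a generic point of a 2-dimensional component $Z$ of $\M\cap\{\mu=0\}$.

\smallskip
\emph{Case 1: $\II$ has rank two.} The planes $G(y)=\Pi_x$ depend on two parameters, so $Z$ dominates $Y$ and $y$ is a generic point of $Y$. By symmetry, the curve $\mu(x,\cdot)\rho(x,\cdot)=0$ has an ordinary node at $y$. So every zero of $\mu(x,\cdot)$ on $C_x$ is simple.

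Distinct zeros give distinct smooth conics through $x$ in \eqref{section}, so there are at most two zeros. Thus $d=4$, there are exactly two zeros $y,y'$, and $f^*\Pi_x=C_y+C_{y'}$ by comparison of degrees. Consequently $\mu(\cdot,y)$ is proportional to $\rho(\cdot,y')$, and $\mu(\cdot,y')$ is proportional to $\rho(\cdot,y)$.

In particular $\mu$ is linear in the $X_i$, and by symmetry in the $Y_i$. Write $\mu=\rho(\Theta x,y)=\rho(x,\Theta^ty)$. Then $\Theta^t$ exchanges the points $y$ and $y'$. As $y$ is generic, $\Theta^t$ preserves $Y$ and its square is a nonzero scalar, which we rescale to $1$. By symmetry $\Theta$ preserves $X$. Finally, $\Theta\neq\pm1$ because $y\neq y'$.

\smallskip
\emph{Case 2: $\II$ has rank one.} We derive a contradiction. By \eqref{section}, all zeros $y$ give the same germ of $C_y$ at $x$, and $f$ maps this germ into a line. The planes $\Pi_x$ depend on one parameter, so $Z$ lies over a curve in $Y$. Hence $x$ is a generic point of a component of $C_y$.

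Suppose that some zero $y$ lies in $Y^\circ$. It is then the only zero, since a germ of a smooth conic determines its plane. Put $D=\rho_{x_2}\partial_{x_1}-\rho_{x_1}\partial_{x_2}$. On $\M$ the covector $G$ annihilates $F$, $DF$, and $D^2F$. So near $(x,y)$ there is a holomorphic function $w$ on $\M$ with
\[
\det(F,DF,D^2F,\,\cdot\,)=wG,
\]
and $w(x,y)=0$ because $f(C_y)$ is a line. Evaluate this identity on $F_{x_2}$, use \eqref{tangency}, and cancel $\rho_{x_2}$, to get
\[
w\mu=-\II(D,D).
\]
The form $\II$ at $x$ is the square of a nonzero linear form. By (F3), the right side vanishes along $C_x$ to order at most two at $y$. So the zero of $\mu$ is simple and $d=3$, contrary to our assumption.

Thus all the zeros lie outside $Y^\circ$. By symmetry,
\begin{equation}\label{nozero}
\mu(\cdot,y)\text{ has no zeros on }C_y\cap X^\circ\text{ for generic }y\in Y.
\end{equation}
By (F1), $f$ maps the rulings of one family into lines, and we may take these rulings to be $x_1=\mathrm{const}$. On a generic ruling, $f$ is a map between projective lines whose degree is the degree of $F$ in $x_2$.

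Suppose this degree is at least two. Then the map has at least two distinct critical points, and by (F2) one of them lies in $X^\circ$. So $\dd f$ annihilates the direction of the rulings along some curve in $X^\circ$. A generic conic $C_y$ meets that curve at a point where $f$ is regular, and a smooth conic is transverse to the rulings. By \eqref{tangency}, $\mu$ vanishes there, contradicting \eqref{nozero}.

Therefore $F$ has degree one in $x_2$. So $\mu$ is independent of $x_2$, and by symmetry $\mu=\mu(x_1,t)$, where $t\in\{y_1,y_2\}$ parameterizes the conjugate family of rulings. The function $t$ is a global coordinate on $C_x\cong\CP^1$. By (I)--(III), its values at the points of $C_x\setminus Y^\circ$ lie in $\{x_1,x_2,\infty\}$. Since $\mu$ is independent of $x_2$ and has no factor in $t$ alone, it is a constant multiple of $(x_1-t)^{d-2}$.

Now substitute $x_2=x_1$ and $y_2=y_1$. This turns $K$ into a polynomial in $x_1-y_1$ of degree at least $d$, which has rank at least $d+1>4$. Substitution cannot increase the rank, so Case 2 does not occur.
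\end{proof}

\subsection{Degree Three}

Let $d=3$. Interchanging the indices in (I) or (II) if necessary, we have
\[
\mu=m_0+x_1m_1,\qquad m_0=c_{00}+c_{01}t,\qquad m_1=c_{10}+c_{11}t,
\]
with $m_0,m_1$ linearly independent. Here $t\in\{y_1,y_2\}$ again parameterizes the rulings conjugate to $x_1=\mathrm{const}$. In particular $t=y_1$ for $M^-_\alpha$, $T_{-1}$, $T_3$, and $t=y_2$ for $S_0$.

Apply Lemma \ref{ranklem} to the eight terms of
\[
K=\sum_iX_i\cdot m_0Y_i+\sum_ix_1X_i\cdot m_1Y_i.
\]
The functions $X_i$, $x_1X_i$ span a space of dimension six. Their relations are the pairs $(x_1e,-e)$, where $e\in\langle1,x_2\rangle$ in cases (I), (II) and $e\in\langle1,x_1\rangle$ in case (III). The relations on the other side are the pairs $(m_1e',-m_0e')$, where $e'$ ranges over the analogous plane of functions of $y$. Define a linear functional $\tau$ by $\tau(X_iY_j)=\delta_{ij}$. The dot product of two such relations is $\tau(\mu ee')$. Hence $K$ has rank four if and only if
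\begin{equation}\label{taucond}
\tau(\mu ee')=0\quad\text{for all }e,e'.
\end{equation}

In cases (I) and (II), inverting the matrix of $\rho$ gives
\begin{align*}
\tau(x_1x_2)=\tau(y_1y_2)&=1,&\tau(x_1y_1)=\tau(x_2y_2)&=r,\\
\tau(x_1x_2y_1y_2)&=\delta,&\tau(x_1y_2)=\tau(x_2y_1)&=-1-r,
\end{align*}
and $\tau=0$ on the other monomials. Here $(r,\delta)=(\tfrac{1-\alpha}{2\alpha},0)$ in case (I), and $(r,\delta)=(0,1)$ in case (II). For $t=y_1$, condition \eqref{taucond} reads
\begin{equation}\label{linsys}
rc_{11}=0,\quad c_{10}=(1+r)c_{01},\quad c_{01}=(1+r)c_{10},\quad rc_{00}+\delta c_{11}=0.
\end{equation}
For $t=y_2$, it is \eqref{linsys} with $r$ replaced by $-1-r$.

In case (I) we have $r\neq0,-1$, so $c_{11}=c_{00}=0$. For $t=y_2$ a nonzero solution requires $r=1$, that is $\alpha=\tfrac13$. But then $\epsilon=-1$ and $t=y_1$, so this does not occur. For $t=y_1$ a nonzero solution requires $r=-2$, that is $\alpha=-\tfrac13$, and then $\mu$ is a multiple of $x_1-y_1$. With $y=\overline x$ and $\lambda=\tfrac23$ we obtain, in the coordinates \eqref{xcoords},
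\begin{equation}\label{cubicK}
\begin{aligned}
K&=2\,\Im x_1\,\big(|x_1-x_2|^2+6\,\Im x_1\,\Im x_2\big)\\
&=\Im\big((x_1^2+2x_1x_2)(2\overline x_1+\overline x_2)-3x_1^2x_2\big).
\end{aligned}
\end{equation}
This has signature $(2,2)$. The space $V_K$ is spanned by the coefficients of the cubic with roots $x_1,x_1,x_2$, so $f_K$ parameterizes the tangent surface of a twisted cubic. The algebra $\mathfrak g$ acts by real M\"obius transformations of $x_1$ and $x_2$ simultaneously. These multiply $K$ by squared moduli, so $f_K$ is equivariant. The solution with the indices interchanged is equivalent to this one under the symmetry $(x_1,x_2)\mapsto(-x_2,-x_1)$.

In case (II) with $t=y_2$, all $c_{ij}$ vanish, so $S_0$ has no embedding of degree three. With $t=y_1$, the system \eqref{linsys} says that $c_{11}=0$ and $c_{10}=c_{01}$. In case (III), the only monomials in $x_1,y_1$ on which $\tau$ is nonzero are given by $\tau(x_1^2y_1)=-\tau(x_1y_1^2)=\tfrac13$, and \eqref{taucond} again says that $c_{11}=0$ and $c_{10}=c_{01}$.

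For $T_{-1}$ and $T_3$ we have $x_1+y_1=-\im u_1$, so $\mu$ is a multiple of $u_1-c$. The constant $c$ is real because $\mu$ is, and a translation gives $K=u_1\rho$. For $T_{-1}$, interchanging the indices is a symmetry of the model.

\subsection{Degree Four}

Let $d=4$, and diagonalize the involution of Proposition \ref{degprop}. Up to a constant factor, $\mu=\sum\theta_iX_iY_i$ with $\theta_i=\pm1$, and
\[
K=\sum_{\theta_i=\theta_j}\theta_i\,X_iX_j\cdot Y_iY_j.
\]
This involves six monomials $X_iX_j$ if $\tr\Theta=0$, and seven otherwise. The only possible relation among them is the equation of $X$, and likewise for $Y$. Let $Q_X,Q_Y$ be the symmetric matrices of these two quadrics. By Lemma \ref{ranklem}, $K$ can have rank four only if $\tr\Theta=0$ and both equations are relations, with dot product zero. In that case $Q_X$ and $Q_Y$ are block diagonal, so $Q_YQ_X$ commutes with $\Theta$, and
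\begin{equation}\label{traces}
\tr\Theta=0,\qquad\tr(\Theta Q_YQ_X)=0.
\end{equation}

In case (I), the basis $z_1,z_2,z_3,1$ gives $Q_YQ_X=\diag(1,1,1,\alpha^{-2})$. A traceless involution that commutes with this matrix has $\tr(\Theta Q_YQ_X)=\pm(\alpha^{-2}-1)\neq0$. So there is no embedding of degree four.

In cases (II) and (III), $\Theta$ permutes the conics $C_y$ and $\Theta^t$ permutes the conics $C_x$. By (F1) and its mirror image, $\Theta$ induces an involution $\phi$ of $X^\circ=\C^2$ that permutes the translates of the curve $\rho(x,0)=0$. The linear form $1\in V_\rho$ is taken to a polynomial without zeros, hence to a constant. So the pullback $\phi^*$ on $V_\rho$ is $\pm\Theta^t$, and it is traceless by \eqref{traces}.

In case (II), $\phi$ is an automorphism of $\CP^1\times\CP^1$ that preserves $\C^2$, so it is affine. Its linear part $\Lambda$ preserves $x_1x_2$, since $\phi$ permutes the translates of $x_1x_2=1$. On $V_\rho=\langle1,x_1,x_2,x_1x_2\rangle$ we find $\tr\phi^*=2+\tr\Lambda$. As $\Lambda^2=1$, this gives $\Lambda=-1$.

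In case (III), $\phi$ permutes the rulings. So $\phi^*$ is triangular in the basis $1,x_1,x_1^2,x_2-x_1^3$, with diagonal entries $1,\pm1,1,\pm1$, and both signs must be negative. Hence $\phi(x)=(c_1-x_1,\ g(x_1)-x_2)$, where $g=g_2x_1^2+g_1x_1+g_0$. Point reflections permute the translates of the cubic, so $x\mapsto(x_1,x_2-g(x_1))$ does too. Thus for each $a$ there is an $a'$ such that $(x_1-a)^3-g(x_1)-(x_1-a')^3$ is constant. This means $3a'=3a+g_2$ and $3a'^2=3a^2-g_1$ for all $a$, which forces $g_2=g_1=0$.

In both cases $\phi$ is a point reflection. Return to the coordinates $z$, in which $\rho=P(v)$. Then $\mu$ is a constant multiple of $P(\im(u-c))$ for some $c\in\C^2$. That is, $\mu$ is a multiple of $\mu_0(u-c)$, where
\[
\mu_0=u_1u_2+1,\qquad\mu_0=u_2+u_1^3,\qquad\mu_0=u_1^2+u_2^2+1
\]
for $T_{-1}$, $T_3$, $S_0$, respectively. Since $\mu$ is real, $\mu_0(u-c)=\mu_0(u-\overline c)$. No nonzero translation preserves $\mu_0$, so $c$ is real, and a translation gives $K=\mu_0\rho$.

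\subsection{The Embeddings}

We have shown that $f$ is equivalent to $f_K$ for a polynomial $K$ listed in Theorem \ref{fivethm}. The following identities exhibit the remaining maps and their targets. For $T_{-1}$, with $\sigma=z_1z_2$,
\begin{align*}
4u_1\rho&=\Re\big(z_1^2\overline z_2-z_1\sigma-4z_1\big),\\
8(u_1u_2+1)\rho&=\Re\big(z_1^2\overline z_2^2-\sigma^2-8\sigma-8\big).
\end{align*}
For $T_3$, with $\sigma=4z_2+z_1^3$,
\begin{align*}
8u_1\rho&=\Im\big(z_1\sigma+(\sigma-3z_1^3)\overline z_1\big),\\
32(u_2+u_1^3)\rho&=\Im\big(\sigma^2+(6z_1\sigma-9z_1^4)\overline z_1^2\big).
\end{align*}
Each of these four has the form $\Re(F_1\overline F_2+F_3\overline F_4)$ with independent $F_i$, so it has signature $(2,2)$. For $S_0$, with $\sigma=z_1^2+z_2^2$, the polynomial
\[
16(u_1^2+u_2^2+1)\rho=|z_1+\im z_2|^4+|z_1-\im z_2|^4-2\Re(\sigma^2+8\sigma+8)
\]
has signature $(3,1)$. Every $f_K$ is a local embedding wherever $\mu\neq0$.

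For a tube, the symmetries generated by $\mathfrak g$ are affine and the components of $F$ are coprime. So a one-parameter group of symmetries extends to $\Q$ exactly when it preserves $\mu$ up to constant factors. For $\mu=u_1$, these groups are generated by $\partial/\partial u_2$ and the linear vector field in $\mathfrak g$. For $\mu=\mu_0$, only the linear vector field remains. The embeddings listed for a given tube therefore have extrinsic symmetry algebras of different dimensions, and they are inequivalent. The two embeddings of $M^-_{-1/3}$ have different targets. This completes the proofs of Theorems \ref{fivethm} and \ref{sigthm}. \qed

\begin{rem}
The embeddings of degree four come from the products $P(x-y)P(x+y)$. That these have rank four is analogous to the addition formula for a theta function of genus two, which writes $\vartheta(x-y)\vartheta(x+y)$ as a sum of four products and maps the Jacobian onto its Kummer surface.
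\end{rem}

\end{document}
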